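\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}_+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Liouville theorem for the Lane-Emden equation in the half-space and star-shaped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a dimension $d\ge1$ and an exponent $p>1$. This note concerns the Dirichlet problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega$ is the half-space $\R^d_+=\{x\in\R^d: x_d>0\}$ or a cone contained in it.

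In the half-space, no positive solution is expected to exist. This was established by Gidas and Spruck \cite{GS} for $p$ up to the Sobolev exponent $p_S(d)=(d+2)/(d-2)_+$. Bounded positive solutions were excluded in larger ranges of $p$ by Dancer \cite{D} and Farina \cite{F}, then for every $p$ by Chen, Lin and Zou \cite{CLZ}. Dupaigne, Sirakov and Souplet \cite{DSS} replaced boundedness by monotonicity in $x_d$.

Monotone solutions belong to a wider class, in which changes of sign are allowed. A solution of \eqref{main} is \emph{stable outside a compact set} if, for some compact $K\subset\Omega$,
\begin{equation}\label{stable}
p\int_\Omega|u|^{p-1}\varphi^2\le\int_\Omega|\nabla\varphi|^2\qquad\text{for all }\varphi\in C^1_c(\Omega\setminus K).
\end{equation}
Farina \cite{F} showed that such solutions vanish in $\R^d_+$ when $p$ is below the Joseph-Lundgren exponent. Dupaigne, Farina and Petitt \cite{DFP} removed this restriction.

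\begin{theorem}[\cite{DFP}]\label{half}
Let $d\ge1$, $p>1$ and $\Omega=\R^d_+$. The only solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{main} which is stable outside a compact set is $u=0$.
\end{theorem}

They obtained the same conclusion in cones
\begin{equation}\label{cone}
\Omega=\{r\theta: r>0,\ \theta\in A\},\qquad A\subset\Sph:=\mathbb S^{d-1}\cap\R^d_+,
\end{equation}
whose section $A$ is star-shaped with respect to the north pole $e_d$. This means that $A$ contains the minimal geodesic from $e_d$ to each of its points. The choice $A=\Sph$ gives back the half-space.

\begin{theorem}[\cite{DFP}]\label{cones}
Let $d\ge2$, $p>1$, and let $\Omega$ be the cone \eqref{cone} over a $C^{2,\gamma}$ domain $A\subset\Sph$ which is star-shaped with respect to $e_d$. The only solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{main} which is stable outside a compact set is $u=0$.
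\end{theorem}

Two recent preprints treat the Lane-Emden system in a half-space: Li and Souplet \cite{LS} exclude positive monotone solutions, and Cheng, Huang and Zou \cite{CHZ} exclude positive solutions stable outside a compact set. Their methods rely on positivity. For sign-changing solutions and for cones, the proof in \cite{DFP} is the only one we know.

That proof treats $p<p_S(d)$ and $p=p_S(d)$ by different Poho\v{z}aev identities. For $p>p_S(d)$, it uses a higher integrability estimate to construct a strong blow-down limit, and shows that this limit is a homogeneous stable weak solution. The resulting equation on $A$ is then studied in two ranges of $p$: in one by a spectral argument, and in the other by a Poho\v{z}aev identity on the sphere due to Bidaut-V\'eron, Ponce and V\'eron \cite{BVPV}, which has to be extended to the weak limit by approximation.

We prove both theorems using one Poho\v{z}aev-type identity with Gaussian weight, Proposition \ref{pohozaev} below. It holds for every $p>1$, and its left-hand side is a sum of nonnegative terms. If $p\le p_S(d)$, the boundary term gives the result. If $p>p_S(d)$, the interior term shows directly that the rescaled solutions tend to zero along a sequence. No limiting equation, weak solution, higher integrability or analysis on the sphere is needed.

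\begin{remark}
Several ingredients are borrowed. The stability estimate is the simplest case of those in \cite{F}, and the argument for $p\le p_S(d)$ is that of Esteban and Lions \cite{EL}. The Gaussian energy, and the use of Gaussian Poho\v{z}aev identities to rule out self-similar profiles, including in a half-space, come from the work of Giga and Kohn \cite{GK85,GK87} on the semilinear heat equation. Their energy replaces the monotonicity formula of Pacard \cite{P}, and we compare its values at $0$ and at $\infty$ as in \cite{DFP}. Our contribution is to apply such an identity to the rescalings of $u$ themselves, keeping their failure to be homogeneous as a right-hand side, which the monotonicity formula controls. We do not discuss the corollaries of \cite{DFP} on weak solutions and on more general cones.
\end{remark}

\section{Proof of Theorem \ref{cones}}

Let $\Omega$ and $u$ be as in Theorem \ref{cones}. This covers Theorem \ref{half} for $d\ge2$; for $d=1$, see Remark \ref{dimone}. Put
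\[
\alpha=\frac2{p-1},\qquad m=\frac{p+1}{p-1}=\alpha+1,\qquad\beta=d-2m,\qquad g(y)=e^{-|y|^2/2},
\]
so that $\beta>0$ exactly when $p>p_S(d)$. For $R>0$, the function
\[
u_R(y)=R^\alpha u(Ry)
\]
also solves \eqref{main}. We write $\Gamma=\partial\Omega\setminus\{0\}$ and denote by $\nu$ the outer unit normal on $\Gamma$. Integrals are over $\Omega$ unless stated otherwise. Constants $C$ may depend on $u,K,\Omega,d,p$, but never on $R$.

Star-shapedness enters only through the inequality
\begin{equation}\label{normal}
\nu_d\le0\quad\text{on }\Gamma.
\end{equation}
To see it, take $x\in\Omega$. For $t\ge0$, the direction of $x+te_d$ lies on the minimal geodesic from $x/|x|$ to $e_d$. Hence $\overline\Omega+te_d\subset\overline\Omega$, and \eqref{normal} follows.

Our first lemma disposes of the vertex. It is immediate when $\Omega=\R^d_+$.

\begin{lemma}\label{regularity}
We have $u\in C^2(\overline\Omega\setminus\{0\})$, and $\nabla u$ is bounded on bounded subsets of $\Omega$.
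\end{lemma}

\begin{proof}
Away from the origin, this is standard boundary regularity \cite{GT}. In $\Omega\cap B_1$, the function $b=|x|^2+2d\,x_d(1-x_d)$ satisfies $\Delta b=-2d$ and $|x|^2\le b\le(2d+1)|x|$. By the maximum principle, $|u|\le Cb\le C|x|$ there. So the functions $u(r\,\cdot)/r$, $0<r<1/2$, and their Laplacians are uniformly bounded in $\Omega\cap\{1/2<|x|<2\}$. They vanish on $\Gamma$, and the gradient estimate up to the boundary gives $|\nabla u(rx)|\le C$ for $x\in A$.
\end{proof}

We shall use the divergence theorem in the following form. If $V\in C^1(\overline\Omega\setminus\{0\};\R^d)$ is bounded near $0$, $|V|$ and $\dv V$ belong to $L^1(\Omega)$, and $V\cdot\nu\le0$ on $\Gamma$, then
\begin{equation}\label{divergence}
\int\dv V=\int_\Gamma V\cdot\nu.
\end{equation}
Indeed, apply the usual formula to $\chi_nV$, where $\chi_n(x)=\chi(x/n)(1-\chi(nx))$ and $\chi$ is a radially nonincreasing cutoff equal to $1$ near $0$. We have $\int|V||\nabla\chi_n|=O(n^{1-d}+n^{-1})\to0$, and the boundary integrals converge by monotone convergence.

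\subsection{\emph{A priori} estimates}

Stability is used only in the next lemma.

\begin{lemma}\label{energy}
For every $R>0$, the function $w=u_R$ satisfies
\begin{align}
\int\big(|\nabla w|^2+|w|^{p+1}\big)g&\le CR^{-\beta}+C\int|y|^2w^2g,\label{est1}\\
\int(1+|y|^2)\big(|\nabla w|^2+w^2+|w|^{p+1}\big)g&\le C(1+R^{-\beta}).\label{est2}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\eta\le1$ which vanishes on a ball containing $K\cup\{0\}$ and equals $1$ outside a larger ball. Let $\varphi\in C^1_c(\R^d)$ with $0\le\varphi\le1$, and set $\zeta=\eta\varphi$. By density, \eqref{stable} applies to $u\zeta$. Together with the equation tested against $u\zeta^2$, it gives
\[
p\int|u|^{p+1}\zeta^2\le\int|\nabla(u\zeta)|^2=\int|u|^{p+1}\zeta^2+\int u^2|\nabla\zeta|^2.
\]
Since $p>1$, both $\int|u|^{p+1}\zeta^2$ and $\int|\nabla(u\zeta)|^2$ are at most $C\int u^2|\nabla\zeta|^2$, and then so is $\int|\nabla u|^2\zeta^2$. As $u$ and $\nabla u$ are bounded on the set where $\eta\ne1$, we obtain, with $C$ independent of $\varphi$,
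\begin{equation}\label{cacc}
\int\big(|\nabla u|^2+|u|^{p+1}\big)\varphi^2\le C+C\int u^2|\nabla\varphi|^2.
\end{equation}
Choose $\varphi=(\psi-\eps)_+^m$, where $\psi(x)=g(x/R)^{1/(2m)}$ and $\eps>0$. Then $\varphi^2\uparrow g(x/R)$ as $\eps\downarrow0$, and $|\nabla\varphi|^2\le|\nabla(\psi^m)|^2\le R^{-4}|x|^2g(x/R)$. Letting $\eps\to0$ in \eqref{cacc} and substituting $x=Ry$ yields \eqref{est1}.

Next, Young's inequality with exponents $(p+1)/2$ and $m$ gives, for every $\delta>0$,
\[
u^2|\nabla\varphi|^2=m^2u^2(\psi-\eps)_+^{2m-2}|\nabla\psi|^2\le\delta|u|^{p+1}\varphi^2+C_\delta|\nabla\psi|^{2m}.
\]
For small $\delta$ the first term is absorbed in \eqref{cacc}, while $\int|\nabla\psi|^{2m}=CR^\beta$. Letting $\eps\to0$, we find
\begin{equation}\label{growth}
\int\big(|\nabla u|^2+|u|^{p+1}\big)g(x/R)\,dx\le C(1+R^\beta).
\end{equation}
To get \eqref{est2}, write \eqref{growth} with $2R$ in place of $R$, substitute $x=Ry$, and use $(1+|y|^2)g(y)\le Cg(y/2)$ and $w^2\le1+|w|^{p+1}$.
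\end{proof}

\begin{remark}\label{dimone}
The proof of \eqref{growth} also applies to $\Omega=(0,\infty)$, where $\beta<0$. Letting $R\to\infty$ shows that the conserved quantity $\frac12(u')^2+\frac1{p+1}|u|^{p+1}$ is integrable, hence zero. This is Theorem \ref{half} for $d=1$.
\end{remark}

\subsection{A Poho\v{z}aev-type identity}

For $w=u_R$, define
\[
z=z_R:=R\,\partial_Ru_R=\alpha w+y\cdot\nabla w,\qquad
h=h_R:=\frac12|\nabla w|^2+\frac\alpha2w^2-\frac{|w|^{p+1}}{p+1}.
\]
Since $\nabla g=-yg$, the equation for $w$ reads $\dv(g\nabla w)=g(\alpha w-|w|^{p-1}w-z)$. Thus, for every $C^1$ function $f$,
\begin{equation}\label{test}
\dv(gf\nabla w)=g\Big(\nabla w\cdot\nabla f+(\alpha w-|w|^{p-1}w)f-zf\Big).
\end{equation}
The rest of the proof uses three choices of $f$, namely $\partial_dw$, $y_dw$ and $z$.

\begin{prop}\label{pohozaev}
Let $R>0$, $w=u_R$ and $\xi=(p+1)\partial_dw-y_dw$. Then
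\begin{equation}\label{key}
\int y_d\big((p-1)|\nabla w|^2+w^2\big)g+(p+1)\int_\Gamma|\nu_d|\,|\nabla w|^2g=2\int z\,\xi\,g.
\end{equation}
\end{prop}

\begin{proof}
Taking $f=\partial_dw$ and $f=y_dw$ in \eqref{test}, and using $\partial_dg=-y_dg$, we get
\begin{align*}
\dv(g\,\partial_dw\,\nabla w)-\partial_d(gh)&=y_d\,h\,g-z\,\partial_dw\,g,\\
\dv(g\,y_dw\,\nabla w)-\partial_d\big(\tfrac12gw^2\big)&=y_d\Big(|\nabla w|^2+\big(\alpha+\tfrac12\big)w^2-|w|^{p+1}\Big)g-z\,y_dw\,g.
\end{align*}
Subtract the second line from $p+1$ times the first. The terms in $|w|^{p+1}$ cancel, and the coefficient of $y_dw^2g$ is $\frac{p-1}2\alpha-\frac12=\frac12$. Therefore
\[
\dv V=\frac{y_d}2\big((p-1)|\nabla w|^2+w^2\big)g-z\,\xi\,g,\qquad
V:=g\,\xi\,\nabla w-g\Big((p+1)h-\frac{w^2}2\Big)e_d.
\]
On $\Gamma$ we have $w=0$ and $\nabla w=(\partial_\nu w)\nu$, so $V\cdot\nu=\frac{p+1}2\nu_d|\nabla w|^2g$, which is nonpositive by \eqref{normal}. Lemma \ref{regularity} and \eqref{est2} supply the other hypotheses of \eqref{divergence}, and \eqref{key} follows.
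\end{proof}

Note that \eqref{est2} also gives
\begin{equation}\label{zxi}
\int(z^2+\xi^2)g\le C(1+R^{-\beta}).
\end{equation}

\subsection{The subcritical and critical cases $p\le p_S(d)$}

Here $\beta\le0$. By \eqref{zxi}, the right-hand side of \eqref{key} is at most $CR^{-\beta}$ for $R\ge1$. Keeping only the boundary term on the left and returning to the variable $x=Ry$, we obtain
\[
R^{1-\beta}\int_\Gamma|\nu_d|\,|\nabla u|^2g(x/R)\le CR^{-\beta}.
\]
Letting $R\to\infty$ shows that $\nabla u=0$ wherever $\nu_d\ne0$. Such points exist, because \eqref{divergence} with $V=ge_d$ gives $\int_\Gamma\nu_d\,g=-\int y_d\,g<0$. So there is a ball $B$ centered on $\Gamma$, with $0\notin\overline B$, such that $u$ and $\nabla u$ vanish on $B\cap\partial\Omega$. Extended by zero, $u$ is a $C^1$ weak solution of $\Delta u+|u|^{p-1}u=0$ in $\Omega\cup B$, and it vanishes in $B\setminus\overline\Omega$.

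We now apply the unique continuation principle \cite[Section 17.2]{H}: if $U$ is open and connected, $c\in L^\infty_{loc}(U)$, and $v\in H^1_{loc}(U)$ solves $\Delta v+cv=0$ and vanishes on a nonempty open set, then $v=0$. With $U=\Omega\cup B$ and $c=|u|^{p-1}$, it gives $u=0$.

\subsection{The supercritical case $p>p_S(d)$}

\subsubsection{Monotonicity formula}

Set $E(R)=\int h_R\,g$, which is finite by \eqref{est2}.

\begin{lemma}\label{monotonicity}
For $0<R_1<R_2$,
\begin{equation}\label{mono}
E(R_2)-E(R_1)=\int_{R_1}^{R_2}\Big(\int z_R^2\,g\Big)\frac{dR}R.
\end{equation}
In particular, $E$ is nondecreasing. Moreover, $E\ge0$.
\end{lemma}

\begin{proof}
With $f=z=R\,\partial_Rw$, formula \eqref{test} becomes
\[
R\,\partial_R(h_R\,g)=z_R^2\,g+\dv(g\,z_R\nabla u_R).
\]
Integrate against $dR/R$ over $(R_1,R_2)$, and then over $\Omega$. The field $V=\int_{R_1}^{R_2}g\,z_R\nabla u_R\,dR/R$ vanishes on $\Gamma$, since $u_R=0$ there for all $R$. By Lemma \ref{regularity} and \eqref{est2}, we may apply \eqref{divergence} to it, and we get \eqref{mono}.

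For $R<1$ and $|x|\ge1$, we have $g(x/R)\le e^{(1-R^{-2})/2}g(x)$. Since $u$ is bounded in $\Omega\cap B_1$ and $\int|u|^{p+1}g<\infty$,
\[
-(p+1)E(R)\le\int|u_R|^{p+1}g=R^{-\beta}\int|u|^{p+1}g(x/R)\,dx\le CR^{2m}+CR^{-\beta}e^{-1/(2R^2)}.
\]
The right-hand side tends to $0$ as $R\to0$, so $E\ge0$ by monotonicity.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{cones}}

Since $\beta>0$, the bounds \eqref{est2} and \eqref{zxi} are uniform for $R\ge1$. In particular $E$ is bounded, and \eqref{mono} provides a sequence $R_n\to\infty$ with $\int z_{R_n}^2g\to0$. Let $w_n=u_{R_n}$. By \eqref{key}, \eqref{zxi} and the Cauchy-Schwarz inequality,
\[
\int y_d\,w_n^2\,g\le C\Big(\int z_{R_n}^2\,g\Big)^{1/2}\longrightarrow0.
\]
As $y_d>0$ in $\Omega$, we may assume, after passing to a subsequence, that $w_n\to0$ almost everywhere. By \eqref{est2}, $(w_n)$ is bounded in $L^{p+1}$ for the finite measure $(1+|y|^2)g\,dy$ on $\Omega$. Since $p+1>2$, Vitali's convergence theorem gives $\int(1+|y|^2)w_n^2g\to0$. Hence, by \eqref{est1},
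\[
E(R_n)\le\frac12\int\big(|\nabla w_n|^2+\alpha w_n^2\big)g\le CR_n^{-\beta}+C\int(1+|y|^2)w_n^2\,g\longrightarrow0.
\]
But $E$ is nonnegative and nondecreasing, so it vanishes identically. By \eqref{mono}, $\partial_Ru_R=0$, that is, $u(x)=R^\alpha u(Rx)$ for all $x\in\Omega$ and $R>0$. Since $u$ is bounded near the origin, letting $R\to0$ gives $u=0$.\qed

\begin{thebibliography}{99}

\bibitem{BVPV} M.-F. Bidaut-V\'eron, A. C. Ponce and L. V\'eron, \emph{Isolated boundary singularities of semilinear elliptic equations}, Calc. Var. Partial Differential Equations 40 (2011), 183--221.

\bibitem{CLZ} Z. Chen, C.-S. Lin and W. Zou, \emph{Monotonicity and nonexistence results to cooperative systems in the half space}, J. Funct. Anal. 266 (2014), 1088--1105.

\bibitem{CHZ} Z. Cheng, L.-H. Huang and W. Zou, \emph{Nonexistence of positive solutions stable outside a compact set for the Lane--Emden system in a half-space}, arXiv:2611.10421 (2026).

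\bibitem{D} E. N. Dancer, \emph{Some notes on the method of moving planes}, Bull. Austral. Math. Soc. 46 (1992), 425--434.

\bibitem{DFP} L. Dupaigne, A. Farina and T. Petitt, \emph{Liouville-type theorems for the Lane-Emden equation in the half-space and cones}, J. Funct. Anal. 284 (2023), no. 10, 109906; arXiv:2207.06049.

\bibitem{DSS} L. Dupaigne, B. Sirakov and Ph. Souplet, \emph{A Liouville-type theorem for the Lane-Emden equation in a half-space}, Int. Math. Res. Not. (2022), no. 12, 9024--9043.

\bibitem{EL} M. J. Esteban and P.-L. Lions, \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{GS} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

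\bibitem{GK85} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK87} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{LS} Y. Li and Ph. Souplet, \emph{Liouville theorem for monotone solutions of the Lane-Emden system in a half-space}, arXiv:2611.02113 (2026).

\bibitem{P} F. Pacard, \emph{Partial regularity for weak solutions of a nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\end{thebibliography}

\end{document}
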